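\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern, microtype}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimB}{\overline{\dim}_{\mathrm B}}
\newcommand{\dimT}{\dim_{\mathrm{top}}}
\DeclareMathOperator{\Holdim}{H\ddot{o}ldim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{H\"older dimension via Cantor functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 28A78; Secondary 28A80, 30L05}

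\keywords{H\"older dimension, Hausdorff dimension, Cantor function, bi-H\"older embedding}

\begin{document}

\begin{abstract}
Kovalev recently proved that H\"older dimension takes only integer values on metric spaces of finite upper box dimension. We give a short self-contained proof. The space is mapped into $\ell^\infty$ by randomly translated Cantor functions of distances, and a union bound shows that on a small set all but a few coordinates are constant or negligible. A variant of the argument gives integrality for all bounded spaces of finite Hausdorff dimension.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $(X,d)$ be a nonempty bounded metric space. Call a metric $\rho$ on $X$ \emph{admissible} if $c\,d^\alpha\le\rho\le C\,d^\beta$ for some positive constants $c,C,\alpha,\beta$. Colvin defined the \emph{H\"older dimension} of $X$ by minimizing Hausdorff dimension over these metrics,
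\[
\Holdim X=\inf\{\dimH(X,\rho)\colon \rho\text{ is admissible}\},
\]
and asked if it must be an integer \cite[Question 1.14]{Colvin}.

Kovalev~\cite{Kovalev} proved that it must be when the upper box dimension $\dimB X$ is finite. This condition means that, for some $D$ and all integers $m\ge2$, the space can be covered by at most $m^D$ sets of diameter at most $1/m$. It clearly passes to $X\times X$ and to H\"older images of $X$. Our purpose is to give a simpler proof of his theorem, in which $\dimT$ denotes topological dimension.

\begin{theorem}[{\cite[Theorem 1.1]{Kovalev}}]\label{thm-integer}
If $\dimB X<\infty$, then $\Holdim X$ is an integer satisfying
\begin{equation}\label{eq-integer}
\dimT X\le\Holdim X\le\lfloor\dimH X\rfloor.
\end{equation}
It equals the infimum of $\dimH G(X)$ over all $n$ and all bi-H\"older embeddings $G\colon X\to\R^n$.
\end{theorem}

The proof in~\cite{Kovalev} starts by placing $X$ in $\R^n$ with the embedding theorem of Foias and Olson~\cite{FoiasOlson}. It then applies independent random translates of Salem's singular function to the coordinates. Cubes become random rectangles, whose Hausdorff content is estimated by ordering the sides and using their first and fractional moments.

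We keep Kovalev's idea of translating a singular function independently in each coordinate, but use the Cantor function $\varphi$ of a thin Cantor set and apply it directly to distances in $X$. The map is
\[
F(x)=\Bigl(j^{-A}\,\varphi\bigl(j\dist(x,B_j)-T_j\bigr)\Bigr)_{j\ge1}\in\ell^\infty,
\]
where the sets $B_j$ run through finer and finer covers of $X$ and the numbers $T_j$ are random. It is bi-H\"older for every choice of $T_j\in[0,1]$. Unlike Salem's function, $\varphi$ is constant on most short intervals, so there are no moments to estimate: we only count the coordinates that are nonconstant on a given set. Integrality thus requires no embedding theorem. For the last assertion of Theorem~\ref{thm-integer} we follow $F$ by a random linear map, as in the work of Hunt and Kaloshin~\cite{HuntKaloshin}. Because the coordinates of $F$ decay, this step is one more union bound, and we give it in full.

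The whole proof is in Sections~\ref{sec-compression} and~\ref{sec-box}. The only result it quotes is Szpilrajn's inequality $\dimT\le\dimH$ for separable metric spaces \cite[Theorem VII 2]{HurewiczWallman}, which gives the lower bound in~\eqref{eq-integer}. Our count of nonconstant coordinates is akin to the slicing by spheres in the classical proof of that inequality. Bi-H\"older embeddings into a sequence space were used earlier by Colvin~\cite{Colvin} to bound the H\"older dimension of a compact doubling space by its capacity dimension.

Sections~\ref{sec-euclidean} and~\ref{sec-general} contain two further applications, neither of which is needed for Theorem~\ref{thm-integer}. The first recovers the Euclidean theorem of~\cite{Kovalev}. Throughout, $\|\cdot\|$ is the supremum norm on $\R^n$ or $\ell^\infty$, and $k$ is a nonnegative integer.

\begin{theorem}[{\cite[Theorem 1.2]{Kovalev}}]\label{thm-euclidean}
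Suppose that $E\subset\R^n$ is bounded, $\dimH E<k+1$, and $\eps>0$. Then there are increasing homeomorphisms $h_1,\dots,h_n$ of $\R$ such that the map $H(x)=(h_1(x_1),\dots,h_n(x_n))$ is bi-H\"older on bounded sets and $\HH^{k+\eps}(H(E))=0$.
\end{theorem}

The second settles a question left open in~\cite[Section 1]{Kovalev}.

\begin{theorem}\label{thm-general}
If $X$ is bounded and $\dimH X<\infty$, then $\Holdim X$ is an integer.
\end{theorem}

\section{Compression by random Cantor functions}\label{sec-compression}

Given $0<\delta<1$, let $\lambda=2^{-1/\delta}$. Starting from $[0,1]$, repeatedly replace each interval by its two end subintervals of relative length $\lambda$. Generation $m$ consists of $2^m$ disjoint closed intervals of length $\lambda^m$. Let $\varphi=\varphi_\delta$ be the associated Cantor function. It is continuous and nondecreasing, equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, increases by $2^{-m}$ on each interval of generation $m$, and is constant on each gap between them.

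\begin{lemma}\label{lem-cantor}
On an interval $I$ of length $l>0$, the function $\varphi$ increases by at most $4l^\delta$. If $T$ is uniform on $[0,1]$, then $\varphi$ is nonconstant on $I-T$ with probability at most $4l^{1-\delta}$.
\end{lemma}

\begin{proof}
We may assume $l\le1$. Choose $m$ with $\lambda^{m+1}<l\le\lambda^m$, that is, $2^{-m-1}<l^\delta\le2^{-m}$. The first claim holds because $I$ meets at most two intervals of generation $m$. The second holds because each of the $2^{m+1}\le2l^{-\delta}$ intervals of generation $m+1$ meets $I-T$ with probability at most $2l$.
\end{proof}

Suppose that for each $j\ge1$ we are given a $j$-Lipschitz function $u_j\colon X\to\R$. For $A\ge2$ and $T_1,T_2,\ldots\in[0,1]$, define $F=(f_j)\colon X\to\ell^\infty$ by
\begin{equation}\label{eq-map}
f_j(x)=j^{-A}\varphi(u_j(x)-T_j).
\end{equation}
Lemma~\ref{lem-cantor} gives $\|F(x)-F(y)\|\le4\,d(x,y)^\delta$. Also, $0\le f_j\le j^{-A}$, and
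\begin{equation}\label{eq-separate}
f_j(y)-f_j(x)=j^{-A}\qquad\text{whenever } u_j(x)\le0\text{ and }u_j(y)\ge2.
\end{equation}

\begin{proposition}\label{prop-compression}
If $\dimH X<k+1$ and $\eps>0$, then $\delta$, $A$ and $(T_j)$ can be chosen so that $\HH^{k+\eps}(F(X))=0$.
\end{proposition}

\begin{proof}
Choose $\delta$ so small that $s=(k+1)(1-3\delta)>\dimH X$, and then $A\ge2$ so large that $A\delta\eps\ge s$. Let the $T_j$ be independent and uniform on $[0,1]$. Since $\HH^s(X)=0$, there are nonempty sets $U_i\subset X$ and numbers $r_i\in(0,1)$ such that
\begin{equation}\label{eq-cover}
\diam U_i\le r_i,\qquad\sum_i r_i^s<\infty,\qquad\text{each point lies in $U_i$ for infinitely many $i$.}
\end{equation}
(Combine covers whose sums are less than $1/2,1/4,\dots$.)

Call $U_i$ \emph{bad} if at least $k+1$ of the functions $f_j$ with $j\le r_i^{-\delta}$ are nonconstant on it, and \emph{good} otherwise. For $j\le r_i^{-\delta}$ the set $u_j(U_i)$ lies in an interval of length $r_i^{1-\delta}$. By Lemma~\ref{lem-cantor}, $f_j$ is nonconstant on $U_i$ with probability at most $4r_i^{(1-\delta)^2}\le4r_i^{1-2\delta}$. These events are independent for different $j$, so a union bound over the choices of $k+1$ indices gives
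\[
\PP(U_i\text{ is bad})\le\bigl(r_i^{-\delta}\cdot4r_i^{1-2\delta}\bigr)^{k+1}=4^{k+1}r_i^s.
\]

By the Borel--Cantelli lemma, we can fix the translations so that all but finitely many $U_i$ are good. On a good set $U_i$, every coordinate of $F$, with at most $k$ exceptions, is constant or takes values in $[0,\eta]$, where $\eta=r_i^{A\delta}$. For each exceptional coordinate, divide $[0,1]$ into at most $2/\eta$ intervals of length at most $\eta$. This divides $F(U_i)$ into at most $(2/\eta)^k$ pieces of diameter at most $\eta$. The sum of their diameters raised to the power $k+\eps$ is at most
\[
(2/\eta)^k\eta^{k+\eps}=2^kr_i^{A\delta\eps}\le2^kr_i^s.
\]
For every $m$ the sets $F(U_i)$ with $i\ge m$ cover $F(X)$, and $\sum_{i\ge m}r_i^s\to0$ as $m\to\infty$. Hence $\HH^{k+\eps}(F(X))=0$.
\end{proof}

\section{Spaces of finite upper box dimension}\label{sec-box}

A polynomial bound on covering numbers lets us choose the functions $u_j$ so that $F$ has a H\"older inverse.

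\begin{proposition}\label{prop-embedding}
Let $\dimB X<\infty$, $\dimH X<k+1$, and $\eps>0$. There is a bi-H\"older embedding $F=(f_j)\colon X\to\ell^\infty$ such that $0\le f_j\le j^{-2}$ and $\HH^{k+\eps}(F(X))=0$.
\end{proposition}

\begin{proof}
Rescale so that $\diam X\le1$. With a suitable $D$, for each $m\ge1$ we can cover $X$ by at most $m^D$ nonempty sets of diameter at most $1/m$. List these covers one after another as $B_1,B_2,\dots$, so that the members of the $m$th cover have indices $m\le j\le m^{D+1}$. Let $F$ be the H\"older map given by Proposition~\ref{prop-compression} for $u_j(x)=j\dist(x,B_j)$.

For $x\ne y$, put $m=\lceil3/d(x,y)\rceil\le4/d(x,y)$ and take a member $B_j$ of the $m$th cover that contains $x$. Then $u_j(x)=0$ and $u_j(y)\ge j(3/m-1/m)\ge2$. By~\eqref{eq-separate},
\[
\|F(x)-F(y)\|\ge j^{-A}\ge\bigl(d(x,y)/4\bigr)^{A(D+1)}.\qedhere
\]
\end{proof}

The next lemma is used only for the last assertion of Theorem~\ref{thm-integer}. Its proof is an easy case of the random projection argument in~\cite{HuntKaloshin}; see also~\cite{MargarisRobinson}.

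\begin{lemma}\label{lem-projection}
Suppose that $Z\subset\ell^\infty$, $\dimB Z<\infty$, and $|z_j|\le j^{-2}$ for all $z\in Z$ and $j\ge1$. Then for some $n$ there is a bounded linear map $L\colon\ell^\infty\to\R^n$ with $\|Lz\|\ge\|z\|^3/48$ on $Z$.
\end{lemma}

\begin{proof}
Put $t_m=1/(6m^3)$ and $Z_m=\{z\in Z\colon\|z\|\ge1/m\}$ for $m\ge2$. There is an integer $D$ such that each $Z_m$ has a $t_m$-dense subset $W_m$ of at most $m^D$ points. Let $n=D+2$ and $Lz=\sum_j j^{-2}z_jv_j$, where the vectors $v_j$ are independent and uniform on $[0,1]^n$. Then $\|L\|\le2$.

Each $w\in W_m$ has a coordinate with $1/m\le|w_j|\le j^{-2}$, hence with $|j^{-2}w_j|\ge m^{-2}$. Given the other vectors, the event $\|Lw\|\le3t_m$ confines $v_j$ to a cube of side $6t_mm^2=1/m$, so its probability is at most $m^{-n}$. As $\sum_{m\ge2}m^{D-n}<1$, some $L$ avoids all these events. It satisfies $\|Lz\|\ge3t_m-2t_m=t_m$ on $Z_m$ for every $m\ge2$. For nonzero $z\in Z$, apply this with $m=\lfloor1/\|z\|\rfloor+1\le2/\|z\|$.
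\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-integer}]
We have $\Holdim X\le\dimH X<\infty$. Let $k=\lfloor\Holdim X\rfloor$ and choose an admissible metric $\rho$ with $\dimH(X,\rho)<k+1$. Being a H\"older image of $(X,d)$, the space $(X,\rho)$ has finite upper box dimension. For each $\eps>0$, Proposition~\ref{prop-embedding} gives an embedding $F$ with $\dimH F(X)\le k+\eps$ that is bi-H\"older for $\rho$, hence for $d$. Therefore $\Holdim X=k$. This gives the upper bound in~\eqref{eq-integer}. The lower bound follows from Szpilrajn's inequality, since admissible metrics induce the same topology.

The set $Z=F(X)-F(X)$ is a H\"older image of $X\times X$, so Lemma~\ref{lem-projection} applies to it. The resulting map $L\circ F\colon X\to\R^n$ is a bi-H\"older embedding, and $\dimH L(F(X))\le k+\eps$ because $L$ is Lipschitz. Thus the infimum over Euclidean embeddings, which is at least $\Holdim X$, also equals $k$.
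\end{proof}

\section{Compression within Euclidean space}\label{sec-euclidean}

For subsets of $\R^n$ we take the functions $u_j$ to be affine and add up the coordinates of $F$ that depend on the same variable.

\begin{proof}[Proof of Theorem~\ref{thm-euclidean}]
We may assume $E\subset[0,1]^n$. For $m=1,2,\dots$ in turn, list the pairs $(i,l/m)$ with integers $1\le i\le n$ and $0\le l<m$. Call the resulting sequence $(i_j,a_j)$; the pairs listed at stage $m$ have $m\le j\le nm^2$. Apply Proposition~\ref{prop-compression} to $E$ with $u_j(x)=j(x_{i_j}-a_j)$, and put
\[
h_i(t)=\sum_{j\colon i_j=i}j^{-A-2}\varphi\bigl(j(t-a_j)-T_j\bigr),\qquad0\le t\le1.
\]
On $E$, the map $H$ is $F$ followed by a bounded linear map, so $\HH^{k+\eps}(H(E))=0$.

Each $h_i$ is nondecreasing and $\delta$-H\"older. Given $0\le t<t'\le1$, let $m=\lceil3/(t'-t)\rceil$. Stage $m$ contains a pair $(i_j,a_j)$ with $i_j=i$ and $t\le a_j\le t'-2/m$. Its term in the sum gives
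\[
h_i(t')-h_i(t)\ge(nm^2)^{-A-2}\ge(16n)^{-A-2}(t'-t)^{2A+4}.
\]
So $h_i$ is bi-H\"older on $[0,1]$. Extend it continuously to $\R$ with slope $1$ outside $[0,1]$.
\end{proof}

\section{Spaces of finite Hausdorff dimension}\label{sec-general}

Without a bound on covering numbers, infinitely many coordinates may be needed at a single scale. We arrange for most of them to vanish on each $U_i$, using cutoffs in the spirit of Aharoni's embedding into $c_0$~\cite{Aharoni}. We also use the following theorem of Matou\v sek~\cite{Matousek}, who proved it with the explicit bound $n=O(p^{3/K}\log^2p)$.

\begin{theorem}\label{thm-matousek}
For every $\gamma>0$ there is $K\ge1$ such that each metric space $(S,d)$ with $p<\infty$ points admits a map $g\colon S\to\R^n$ with $n\le Kp^\gamma$ and $d(x,y)\le\|g(x)-g(y)\|\le K\,d(x,y)$ for all $x,y\in S$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
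As in the proof of Theorem~\ref{thm-integer}, it suffices to assume $\diam X\le1$ and $\dimH X<k+1$, and to find for each $\eps>0$ a bi-H\"older embedding $F\colon X\to\ell^\infty$ with $\HH^{k+\eps}(F(X))=0$. Choose $\delta>0$ with $s=(k+1)(1-5\delta)>\dimH X$, then $A\ge2$ with $A\delta\eps\ge s$, and then $U_i,r_i$ as in~\eqref{eq-cover}. Pick $z_i\in U_i$ and let $S_m=\{z_i\colon r_i>2^{-m}\}$. These sets increase from $S_0=\varnothing$, their union is dense, and $|S_m|=O(2^{sm})$.

Apply Theorem~\ref{thm-matousek} to each nonempty $S_m$ with $\gamma=\delta/s$. Extend the coordinate functions and their negatives to $X$ with the same Lipschitz constant, and normalize them to vanish at a base point. For a large enough integer $K$ we obtain families $G_m$ of at most $K2^{\delta m}$ functions $g\colon X\to[-K,K]$, all $K$-Lipschitz, such that for any $x,y\in S_m$ some $g\in G_m$ has $g(y)-g(x)\ge d(x,y)$. Put $G_m=\varnothing$ if $S_m=\varnothing$. The coordinates of $F$ are indexed by $\nu=(j,m,g,l)$ with $j,m\ge1$, $g\in G_m$, $l\in\Z$ and $|l|\le Kj$:
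\[
u_\nu(x)=\min\{jg(x)-l,\ j\dist(x,S_{m-1})-1\},\qquad
f_\nu(x)=j^{-A}\varphi(u_\nu(x)-T_\nu).
\]
Here $\dist(x,\varnothing)=\infty$, and the $T_\nu$ are independent and uniform on $[0,1]$. Since $u_\nu$ is $Kj$-Lipschitz, $F$ is $\delta$-H\"older.

Given $x\ne y$, put $j=\lceil(6K+9)/d(x,y)\rceil$. Let $m$ be the least index for which both points are at distance less than $3/j$ from $S_m$. By symmetry we may assume $\dist(y,S_{m-1})\ge3/j$. Comparing $x$ and $y$ with nearest points of $S_m$, we find $g\in G_m$ with
\[
g(y)-g(x)\ge d(x,y)-6(K+1)/j\ge3/j.
\]
For $l=\lceil jg(x)\rceil$ we have $u_\nu(x)\le0$ and $u_\nu(y)\ge2$. Hence $\|F(x)-F(y)\|\ge j^{-A}\ge(6K+10)^{-A}d(x,y)^A$, and $F$ is bi-H\"older.

Call $U_i$ bad if at least $k+1$ of the functions $f_\nu$ with $j\le r_i^{-\delta}$ are nonconstant on it. If $j\le r_i^{-\delta}$ and $2^m>2/r_i$, then $z_i\in S_{m-1}$, so on $U_i$ we have $u_\nu\le jr_i-1\le0$ and $f_\nu=0$. This leaves $O(r_i^{-\delta})$ choices for each of $j$, $l$ and the pair $(m,g)$, hence at most $Cr_i^{-3\delta}$ indices $\nu$, with $C$ independent of $i$. By Lemma~\ref{lem-cantor}, each of the corresponding functions is nonconstant on $U_i$ with probability at most $4Kr_i^{1-2\delta}$. Therefore
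\[
\PP(U_i\text{ is bad})\le\bigl(Cr_i^{-3\delta}\cdot4Kr_i^{1-2\delta}\bigr)^{k+1}=(4CK)^{k+1}r_i^s.
\]
The coordinates with $j>r_i^{-\delta}$ take values in $[0,r_i^{A\delta}]$. Thus the last paragraph of the proof of Proposition~\ref{prop-compression} applies without change and gives $\HH^{k+\eps}(F(X))=0$.
\end{proof}

\section{AI use disclosure}

The arguments and the text of this note were produced by Claude (Anthropic), starting from the paper~\cite{Kovalev}.

\end{document}
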